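# Ordering Items for Strategic Bidders in Sequential Auctions

Claude

*Autonomous unpublished manuscript*

## Abstract

We study whether a seller who runs one first-price auction per item can obtain the VCG outcome from unit-demand bidders by choosing the order of sale. The solution concept is subgame perfect equilibrium, with weakly dominated bids iteratively eliminated in each round. Feldman, Lucier, and Syrgkanis (2013) conjectured that, for single-valued bidders, one of their *augmenting path orderings* always achieves this. We disprove the conjecture with an eight-item market in which every such ordering is inefficient in every such equilibrium. For general unit-demand bidders we rule out all fixed orders. Six items suffice to exclude the VCG outcome, and in larger markets every fixed order earns at most $3/4+\varepsilon$ of the VCG revenue.

We then show that the obstacle disappears if the seller may choose each item after seeing the earlier winners. We give a polynomial-time rule under which the VCG outcome arises in equilibrium in every unit-demand market. For generic values, it arises in every equilibrium.

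## 1 Introduction

Consider a seller with $m$ different items and a set of bidders who each need one item. The seller offers the items one at a time, and each goes to the highest bidder at his bid. The only decision left to the seller is the *order of sale*. Her natural target is the VCG outcome, which allocates the items efficiently at the lowest market-clearing prices.

The difficulty is that the bidders look ahead. Suppose that one bidder values items $A$ and $B$ at $5$ each, a second values only $A$ at $4$, and a third values only $B$ at $1$. Both VCG prices equal $1$. If $A$ is sold first, the first bidder expects to pay $1$ for $B$, so he bids $1$ on $A$, and the VCG prices result. If $B$ is sold first, he wins it and stops competing, so $A$ sells for nothing. An item should therefore be sold while the bidder who supports its price is still present.

Such an order always exists, but it must also withstand deviations. A bidder who deliberately loses an item becomes a threat to later bidders, who may respond by buying early and leaving him without competition. Paes Leme, Syrgkanis, and Tardos [PST12] showed that this can make an arbitrary order inefficient. Feldman, Lucier, and Syrgkanis [FLS13] asked whether a well-chosen order avoids the problem. For *single-valued* bidders, who have the same value for all the items they want, they proposed a class of orders and conjectured that it always contains one that yields the VCG outcome.

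> *Can the order of sale alone lead unit-demand bidders to the VCG outcome, and can that order be fixed in advance?*

### 1.1 Our Results

Following [PST12, FLS13], we exclude equilibria that rest on dominated bids, and call the remaining ones *natural*. The refinement is applied round by round, and Section 2 gives the definition.

**Augmenting Path Orderings (Section 3.2).** We first disprove the conjecture of [FLS13]. It fails even if we ignore the payments.

**Informal Theorem.** *There is a single-valued market with eight items in which no augmenting path ordering has an efficient natural equilibrium.*

**Arbitrary Fixed Orders (Section 3.3).** For general unit-demand bidders, no other class of fixed orders succeeds either. Our market has two symmetric branches. Supporting the prices forces the order within each branch, and whichever branch starts first contains a bidder who can exploit the forced order of the other.

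**Informal Theorem.** *There is a unit-demand market with six items in which no fixed order has a natural equilibrium with the VCG outcome. For every $\varepsilon>0$, there is a market in which every natural equilibrium of every fixed order earns at most $3/4+\varepsilon$ of the VCG revenue.*

**Adaptive Orders (Section 4).** Our positive result lets the next item depend on who won the previous ones. The seller uses no reserve prices and excludes no bidder, including those who have already won an item.

**Informal Theorem.** *A polynomial-time adaptive order has a natural equilibrium with the VCG outcome in every unit-demand market. For generic values, all of its natural equilibria have the VCG outcome.*

The main step concerns bids that are placed only to keep an item away from a particular rival. We show that, for the item we select, these motives have no cycle above the VCG price. Iterated elimination therefore removes every higher bid.

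One case is not settled here: we do not know whether every *single-valued* market has a good fixed order when orders outside the class of [FLS13] are allowed.

### 1.2 Related Work

**Sequential First-Price Auctions.** Paes Leme et al. [PST12] analyze each round as an auction with externalities, and construct pure equilibria that survive iterated elimination and depend only on the past winners. For unit-demand bidders, they show that every pure subgame perfect equilibrium attains half of the optimal welfare. They also give an example that attains only two thirds. The profitable deviations in our constructions are of the kind seen in that example; our task is to make them available under every order considered. The bid thresholds of Section 2 are a form of those in [PST12], called dropout bids by Narayan, Prebet, and Vetta [NPV19].

**Choosing the Order.** For selling a basis of a matroid, [PST12] obtain the VCG outcome through auctions on successive cuts. These are not item auctions, since each is restricted to the bidders in a cut. When additive and unit-demand bidders are mixed, [FLS13] show that two identical items can already be allocated inefficiently, so no ordering rule can help.

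The closest positive result is due to Hassidim and Mansour [HM15]. For unit-demand bidders, they find a fixed order that gives the efficient allocation and the VCG revenue under a different refinement, *optimistic conservative bidding*. Theorem 3.3 shows that this does not carry over to iterated elimination. The idea of ordering the items along chains of price support appears in both [FLS13] and [HM15]. Our adaptive rule applies it afresh in each round, and our contribution there is the equilibrium analysis.

**Assignment Markets.** We use the identification of VCG payments with minimal Walrasian prices [Dem82, Leo83]. We also use two exchange inequalities for gross substitutes [RGP02], a class that contains the assignment valuations [LLN06].

## 2 Preliminaries

A market $M$ has $n\ge2$ bidders, $m$ items, and commonly known values $v_{ij}\ge0$. Bidder $i$ values a set $S$ at $\max_{j\in S}v_{ij}$, and his utility is his value minus his payments. The market is *single-valued* if $v_{ij}\in\{0,v_i\}$ for all $i$ and $j$.

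**The VCG Outcome.** Let $W(M)$ be the maximum weight of a matching, and let $u_i=W(M)-W(M-i)$. An outcome is a *VCG outcome* if its welfare is $W(M)$ and every bidder $i$ has utility $u_i$.

Fix an optimal matching $\mu$ that uses only positive edges. Set $\pi_j=v_{ij}-u_i$ if $\mu$ matches $j$ to $i$, and $\pi_j=0$ if $j$ is unmatched. By [Dem82, Leo83], $\pi$ is the minimal Walrasian price vector and $(u,\pi)$ is an optimal dual solution:

$$u,\pi\ge0,\qquad u_i+\pi_j\ge v_{ij}\ \text{ for all } i,j,\qquad \sum_i u_i+\sum_j\pi_j=W(M).$$

We call a pair $(i,j)$ *tight* if $u_i+\pi_j=v_{ij}$.

**Sequential Auctions.** In each round one item is offered, every bidder submits a nonnegative bid, and a highest bidder wins and pays his bid. A *history* is a sequence of past winners. A *fixed order* is a permutation of the items, and an *adaptive order* selects the next item as a function of the history.

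Ties are broken by a priority order that the equilibrium specifies for each round. This replaces the infinitesimal raises $b^+$ of [PST12, FLS13]. As in the equilibria constructed in [PST12], strategies are pure and play depends only on the history.

Fix a round and the play in all later rounds. Let $U_i(k)$ be the utility that $i$ gains from this round onward if $k$ wins it, not counting the current payment. For $k\ne i$, define

$$\theta_{ik}=U_i(i)-U_i(k).$$

This is the most that $i$ would pay to win in place of $k$. A profile is a subgame perfect equilibrium exactly when the bids form a Nash equilibrium of this one-round game at every history.

Suppose that $w$ wins at price $p$ in such an equilibrium. No loser wants to outbid him, so

$$\theta_{iw}\le p\qquad\text{for all } i\ne w.\tag{E1}$$

If $p>0$, another bidder also bids $p$, since otherwise $w$ would lower his bid. The *runner-up* $r$ is the bidder who would win if $w$ bid zero. He bids $p$, and

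$$\theta_{wr}\ge p.\tag{E2}$$

Both conditions also hold when infinitesimal raises are used instead of priorities.

**Natural Equilibria.** A bid *survives iterated elimination* in a round if no sequence of deletions of weakly dominated bids removes it from the one-round game.

Let $\tau_i$ be the largest $t\ge0$ for which there is an infinite sequence $i=i_0,i_1,i_2,\dots$, with consecutive terms distinct, such that $\theta_{i_si_{s+1}}\ge t$ for all $s$. Set $\tau_i=0$ if there is no such $t$. In particular, $\tau_i\le\max\{0,\max_k\theta_{ik}\}$.

**Definition 2.1 (Natural Equilibrium).** A subgame perfect equilibrium is *natural* if, at every history, each bidder $i$ bids at most $\tau_i$.

The next lemma is essentially from [PST12], and we prove it for our conventions in Appendix A. By its first part, our statements about all natural equilibria cover all equilibria whose bids survive iterated elimination.

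**Lemma 2.2.** *No bid of $i$ above $\tau_i$ survives iterated elimination. Every fixed or adaptive order has a natural equilibrium.*

## 3 Limitations of Fixed Orders

A bidder may bid on an item that he does not want, just to influence later rounds. Section 3.1 introduces a class of markets in which such bids never win or set a price. Sections 3.2 and 3.3 give our two counterexamples within this class.

### 3.1 Guarded Markets

A *guarded market* has a parameter $K>0$ and two kinds of bidders.

- Each item has two *guards*, who value it at $K$ and value nothing else.
- Each *core bidder* $i$ wants some of the items. He values a wanted item $j$ at $K+n_{ij}$, where the *net value* $n_{ij}$ lies in $(0,K)$, and he values the other items at zero.

A core bidder is *served* once he has won an item that he wants. The *contenders* in a round are the unserved core bidders who want the current item. The *net price* of an item sold at price $p$ is $q=p-K$. A bidder's *surplus* at a history is his equilibrium utility from that history onward. It is nonnegative, because he can always bid zero.

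A contender has a *guarantee* of $s$ in a round if his surplus after the round is at least $s$ whichever other bidder wins. Zero is always a guarantee.

**Lemma 3.1.** *Fix a guarded market, a fixed order, and a natural equilibrium. At every history, with $j$ denoting the current item and $q$ its net price, the following hold.*

*(a) We have $q\ge0$, and the winner is a contender or a guard of $j$. If $q>0$, the winner and the runner-up are both contenders.*

*(b) Every contender $i$ has surplus at least $n_{ij}-q$.*

*(c) If $q>0$, the winner's surplus is at least the surplus he would have after a win by the runner-up.*

*(d) If $q>0$ and there are exactly two contenders, the losing contender $i$ has surplus exactly $n_{ij}-q$.*

*(e) If $q>0$ and each contender $i$ has a guarantee of $s_i$, then at least two contenders satisfy $n_{ij}-s_i\ge q$.*

*(f) Suppose that an unserved core bidder $i$ wants an unsold item $j'$. If its net price is at most $\bar q$ after every extension of the history that leaves him a contender for it, then his surplus is at least $n_{ij'}-\bar q$.*

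*Proof.* We prove (a) by backward induction. Assume that all later prices are at least $K$ after every history. After the current round, guards and served bidders then have surplus zero, and unserved core bidders have surplus less than $K$.

If $i$ is neither a contender nor a guard of $j$, it follows that $U_i(i)<K$, and so $\tau_i<K$. A guard $i$ of $j$ has $\theta_{ik}=K$ for all $k$, and so $\tau_i\le K$. At least one of the two guards loses, and (E1) gives $p\ge K$. The winner and the runner-up both bid $p$, which proves (a).

A contender has $U_i(i)=K+n_{ij}$. Thus (b) follows from (E1), and (c) follows from (E2).

For (d), let $w$ be the winner. The losing contender has $\tau_i\ge p>K$. The first step of the sequence defining $\tau_i$ leads to a bidder whose threshold also exceeds $K$, and this can only be $w$. Hence $\theta_{iw}\ge p$, and (E1) gives equality.

For (e), both the winner and the runner-up satisfy $K+q\le\tau_i\le K+n_{ij}-s_i$.

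For (f), bidder $i$ can bid zero until $j'$ is offered. He loses each of these rounds, since some other bidder bids at least $K$. Then (b) applies. ∎

By (a), in the equilibrium play from any history an unserved core bidder wins at most one item. His surplus is its net value minus its net price, or zero if he wins nothing. We repeatedly use the following consequence of (b): *if a contender loses $j$ and wins nothing later, then $q\ge n_{ij}$.*

We write $q(j)$ for the net price of $j$, and $j\prec j'$ if $j$ is sold before $j'$.

### 3.2 Failure of Augmenting Path Orderings

The orderings of [FLS13] are defined from an optimal matching of a single-valued market. The *price setters* are the losing bidders whose values determine the VCG prices. A tree is grown breadth-first from each of them, in decreasing order of value. The children of a bidder are the items he wants that are not yet in the forest, and the child of an item is the bidder matched to it. An *augmenting path ordering* lists the items in a depth-first post-order traversal of this forest.

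**Theorem 3.2.** *There is a single-valued market with eight items in which every natural equilibrium of every augmenting path ordering is inefficient.*

*Proof.* Take the guarded market with $K=4$, items $c_i,d_i,e_i,f_i$ for $i\in\{1,2\}$, and the following core bidders.

| Bidder | Wanted items | Net value |
|---|---|---|
| $\ell$ | $c_1,c_2$ | 1 |
| $g_i$ | $c_i,d_i,f_i$ | 3 |
| $y_i$ | $d_i,e_i$ | 3 |
| $z_i$ | $e_i$ | 2 |
| $w_i$ | $f_i,d_{3-i}$ | 3 |

All bidders, including the guards, are single-valued. The eight bidders of highest value can be matched in exactly one way: $z_i$ to $e_i$, $y_i$ to $d_i$, $w_i$ to $f_i$, and $g_i$ to $c_i$. This is the unique efficient allocation.

The highest losing bidder is $\ell$, and his tree contains all the items. His children are $c_1$ and $c_2$, the children of $g_i$ are $d_i$ and $f_i$, and the child of $y_i$ is $e_i$. By symmetry, we may therefore assume that the four items with index 1 are sold before the four with index 2. Within block $i$, the item $c_i$ is last and $e_i\prec d_i$.

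Suppose that a natural equilibrium is efficient. Since $\ell$ wins nothing, $q(c_1)\ge1$, so $g_1$ has surplus at most 2. By (b), $q(f_1)\ge1$. Hence $w_1$ has surplus at most 2, and the runner-up for $f_1$ is $g_1$.

Let $h$ be the history in which $g_1$ wins $f_1$ instead. We show that $w_1$ has surplus 3 at $h$, contradicting (c).

*Price bounds.* At every history, $q(c_2)\le1$ by (e). We now apply (f) and (e) alternately. Bidder $g_2$ has a guarantee of 2 before $c_2$, so $q(f_2)\le1$. Bidder $w_2$ then has a guarantee of 2 before $f_2$. Since $g_1$ is served at $h$, we get $q(d_1)\le1$ at every extension of $h$ at which $d_1$ is offered.

*Bidder $\ell$ wins $c_1$.* Follow the equilibrium play from $h$. If $d_1$ was sold before $h$, it went to $y_1$. Otherwise $y_1$ is unserved at $h$ and has surplus at least 2. Taking $e_1$ from $z_1$ would cost a net price of at least 2, so again $y_1$ wins $d_1$. Therefore $w_2$, whose surplus is positive, wins $f_2$.

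The only remaining item that $w_1$ wants is $d_2$, so anyone else who wins it pays a net price of at least 3. Hence $g_2$, whose surplus is at least 2, wins $c_2$. Bidder $\ell$ is the only contender for $c_1$, so his surplus is positive. As he does not win $c_2$, he wins $c_1$.

*Bidder $w_1$ has surplus 3.* Once $\ell$ is served, $g_2$ is the only possible contender for $c_2$ and has a guarantee of 3. By (e), $q(e_2)\le2$, so $y_2$ has surplus at least 1. This surplus cannot come from $d_2$, so $y_2$ wins $e_2$. The contenders for $d_2$ are then $w_1$ and $g_2$, and (e) gives $q(d_2)=0$. By (b), $w_1$ has surplus 3. ∎

### 3.3 Impossibility for All Fixed Orders

We now allow two of the bidders to have two different positive values, and consider every fixed order.

**Theorem 3.3.** *There is a unit-demand market with six items in which no natural equilibrium of any fixed order has a VCG outcome. Moreover, for every $\varepsilon>0$, there is a unit-demand market in which every natural equilibrium of every fixed order earns at most $3/4+\varepsilon$ of the VCG revenue.*

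Fix $a\ge3$ and an integer $L\ge0$, and let $K=a+6$. The guarded market has six *main items* $c_i,e_i,f_i$, for $i\in\{1,2\}$, and the following core bidders.

| Bidder | Net values |
|---|---|
| $\ell$ | $a$ for $c_1$ and $c_2$ |
| $y_i$ | $a+2$ for $c_i$ and $e_i$ |
| $z_i$ | $a+1$ for $e_i$ and $f_i$ |
| $w_i$ | $a+4$ for $f_i$, and $a+2$ for $c_{3-i}$ |

For each $i$ there are also $L$ *extra items*. Each is wanted by $w_i$ with net value $a+4$, and by a new core bidder who wants only that item and has net value $a+5$. Thus $w_i$ never wins an extra item in the equilibrium play from any history.

Give $c_i$ to $y_i$, $e_i$ to $z_i$, $f_i$ to $w_i$, and each extra item to its own bidder. A net price of $a$ on every item makes this a Walrasian equilibrium. These prices are minimal: $\ell$ forces them on the $c_i$, then $y_i$ on $e_i$, $z_i$ on $f_i$, and $w_i$ on his extra items. So every VCG price is $K+a$, and the VCG utility of $w_i$ is 4.

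Fix any order and any natural equilibrium. The theorem will follow from the next lemma.

**Lemma 3.4.** *At least one of $w_1,w_2$ has utility at least $a+2$.*

By (e), $q(f_i)\le a+1$ at every history. Therefore, by (f),

$$w_i\text{ has surplus at least 3 whenever he is unserved and }f_i\text{ is unsold.}\tag{1}$$

We need two auxiliary lemmas. The first describes the profitable deviation.

**Lemma 3.5.** *Suppose that $f_i\prec e_i\prec c_i$ for both $i$, and that $f_1\prec f_2$. Let $h$ be the history that follows the equilibrium path until $f_1$ and awards $f_1$ to $z_1$. Then $w_1$ has surplus $a+2$ at $h$.*

*Proof.* Follow the equilibrium play from $h$. The only item that $w_1$ may still win is $c_2$, so anyone else who wins it pays a net price of at least $a+2$. In particular, $\ell$ does not win $c_2$. Hence anyone other than $\ell$ who wins $c_1$ pays a net price of at least $a$.

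At that price $w_2$ would gain at most 2 from $c_1$, so by (1) he wins $f_2$. Bidder $y_1$ is the only contender for $e_1$ and has surplus $a+2$, so he wins $e_1$ rather than $c_1$. A guard never wins at a positive net price, so $\ell$ wins $c_1$. Next, $q(e_2)\le a+1$, so $y_2$ has surplus at least 1. This surplus cannot come from $c_2$, and therefore $y_2$ wins $e_2$.

If $c_1\prec c_2$, then $w_1$ is the only contender for $c_2$, and $q(c_2)=0$.

If $c_2\prec c_1$, the other contender is $\ell$. Suppose that any bidder other than $\ell$ wins $c_2$. Bidder $w_2$ is already served. Bidder $y_1$ is either served or goes on to win $e_1$, by the argument above. Thus $\ell$ will be the only contender for $c_1$. He therefore has a guarantee of $a$ in the round of $c_2$, and (e) again gives $q(c_2)=0$.

In both cases, (b) shows that $w_1$ has surplus $a+2$. ∎

The second lemma shows that $y_i$ pays a high price for $e_i$ only when the threat to $c_i$ is already in place.

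**Lemma 3.6.** *Suppose that, on the equilibrium path, a bidder other than $y_i$ wins $c_i$ at a net price of at most $a$. Then $y_i$ wins $e_i$. If also $q(e_i)\ge a+1$, then $f_{3-i}\prec e_i\prec c_i$, and $w_{3-i}$ does not win $f_{3-i}$.*

*Proof.* Either $y_i$ wins $e_i$ before $c_i$, or he is a contender for $c_i$. In the latter case he has surplus at least 2, so he later wins $e_i$ at a net price of at most $a$. This proves the first claim, and shows that $q(e_i)\ge a+1$ implies $e_i\prec c_i$.

Assume that $q(e_i)\ge a+1$, so that $y_i$ has surplus at most 1. Write $w=w_{3-i}$ and $f=f_{3-i}$. Suppose for contradiction that, when $e_i$ is offered, $f$ is unsold or has gone to $w$.

Consider the play after the runner-up $z_i$ wins $e_i$. Taking $c_i$ from $y_i$ now costs a net price of at least $a+2$. By (1), $w$ therefore wins $f$, if he has not already done so. Thus, when $c_i$ is offered, $w$ is either served or has a guarantee of 3. Since the net value of $\ell$ is $a$, part (e) gives $q(c_i)\le a$. So $y_i$ has surplus at least 2 after losing $e_i$, contradicting (c). ∎

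*Proof of Lemma 3.4.* Suppose that both $w_1$ and $w_2$ have utility less than $a+2$. By (1), both have utility at least 3, so both are served on the equilibrium path.

*Case 1: $\ell$ wins nothing.* Then $q(c_i)\ge a$ for both $i$. Hence $w_i$ wins $f_i$, with $q(f_i)>2$, and $y_i$ wins $c_i$.

By (a) and (d), $z_i$ is a contender for $f_i$ and has utility $a+1-q(f_i)<a+1$. He is also a contender for $e_i$, so (b) gives $q(e_i)>0$. It follows that $y_i$ is still unserved when $e_i$ is offered, and that $z_i$ wins it. Therefore $f_i\prec e_i\prec c_i$ for both $i$.

By symmetry, assume that $f_1\prec f_2$. The runner-up for $f_1$ is $z_1$. Lemma 3.5 and (c) then give $w_1$ utility at least $a+2$, a contradiction.

*Case 2: $\ell$ wins an item.* By symmetry, assume that it is $c_1$. Then $q(c_1)\le a$, and $w_2$ wins $f_2$. Lemma 3.6 shows that $y_1$ wins $e_1$ and that

$$q(e_1)<a+1.\tag{2}$$

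Thus $z_1$ is either served before $e_1$ or has positive surplus, and in both cases he wins $f_1$. Consequently $w_1$ wins $c_2$, with $0<q(c_2)\le a-1$.

By Lemma 3.6, $y_2$ wins $e_2$. So $z_2$ wins nothing, which implies $q(e_2)\ge a+1$ and $q(f_2)\ge a+1$. The same lemma now gives $f_1\prec e_2\prec c_2$. The runner-up for $c_2$ must then be $\ell$. Hence $c_2\prec c_1$, and (d) gives

$$q(c_1)=q(c_2)>0.$$

Suppose that $f_2\prec c_1$. Then the contenders for $c_1$ are exactly $\ell$ and $y_1$. Bidder $y_1$ is later the only contender for $e_1$ and has surplus $a+2$, which contradicts (d). So $c_1\prec f_2$.

Bidder $w_2$ has utility 3 and is a contender for $c_1$, so (b) gives $q(c_1)\ge a-1$. Hence $w_1$ also has utility 3, and (b) gives $q(f_1)\ge a+1$. Thus $z_1$ has utility zero. By (2) and (b), he is not a contender for $e_1$, so $f_1\prec e_1$.

Finally, consider the history $h$ in which the runner-up $w_1$ wins $f_1$. Since $c_1\prec f_2$, (1) and (e) imply $q(c_1)\le a$ at every history. So $y_1$ has surplus at least 2 at $h$, and a guarantee of 2 in rounds before $c_1$. In the play from $h$, we claim that $q(e_1)\le a$.

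- If $e_1\prec c_1$, this follows from (e).
- If $c_1\prec e_1$, then either $y_1$ wins $c_1$ and $q(e_1)=0$, or he obtains his surplus of at least 2 from $e_1$.

Hence $z_1$ has surplus at least 1 at $h$. He gains zero by winning $f_1$, which contradicts (c). ∎

*Proof of Theorem 3.3.* Take $a=3$ and $L=0$. By Lemma 3.4, some $w_i$ has utility at least 5, whereas his VCG utility is 4.

For the revenue bound, let $w_i$ have utility at least $a+2$. By (a) and (d), each of his $L$ extra items has net price at most 2. By (e), every other net price is at most $a+4$. The ratio of the revenue to the VCG revenue is therefore at most

$$\frac{(2L+6)K+(L+6)(a+4)+2L}{(2L+6)(K+a)}.$$

With $K=a+6$ and $L=a\to\infty$, this tends to $3/4$. ∎

## 4 Achieving the VCG Outcome with an Adaptive Order

In both counterexamples, the deviator profits because the remaining order no longer fits the remaining market. We now let the seller recompute the order after each round.

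If bidder $k$ wins item $j$, the *residual market* $M^k$ is obtained by deleting $j$ and replacing each $v_{kj'}$ by $(v_{kj'}-v_{kj})^+$. It is again a unit-demand market, and it describes the utilities in the rest of the game exactly.

Call a market *generic* if its positive entries $v_{ij}$ are linearly independent over $\mathbb Q$. For any pattern of zeros, this holds for almost all choices of the positive values. Residual markets of a generic market are generic.

**Theorem 4.1.** *In every unit-demand market, the Leaf-First order has a natural equilibrium with a VCG outcome. If the market is generic, every natural equilibrium has a VCG outcome.*

> **Mechanism 1: Leaf-First.** While items remain:
>
> 1. Compute $\mu$, $u$, and $\pi$ for the current residual market.
> 2. List the items one at a time. An item $j$ may be appended if $\pi_j=0$, or if it is tight with a bidder who is unmatched or whose item is already listed. When $\pi_j>0$, record one such bidder as the *supporter* of $j$.
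> 3. Sell the last item of the list by a first-price auction, and pass to the residual market.

All choices are resolved by a fixed rule, and each round takes polynomial time.

**Analysis Roadmap.** We first show that removing the selected item and its owner leaves the other VCG utilities unchanged (Lemma 4.2). We then assume inductively that every continuation has a VCG outcome. Under this assumption, no bid exceeds the VCG price (Lemma 4.3), and the owner is willing to pay that price against every rival (Lemma 4.4).

### 4.1 The Selected Item

Write $W=W(M)$, and let $j$ be the selected item. For a set $S$ of bidders, let $F(S)$ be the maximum weight of a matching that avoids $j$ and the bidders in $S$. We abbreviate $F(\{k,r\})$ as $F(kr)$. Restricting the dual solution gives

$$F(S)\le W-\pi_j-\sum_{i\in S}u_i.\tag{3}$$

**Lemma 4.2.** *Step 2 lists every item. If $j$ is unmatched, then $F(k)=W-u_k$ for all $k$. If $j$ is matched to $w$, then $F(w)=W-v_{wj}$, and $F(wk)=F(w)-u_k$ for all $k\ne w$.*

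*Proof.* Suppose that Step 2 stops with a nonempty set $J$ of unlisted items. These items have positive prices, so they are matched, and they are tight only with bidders matched into $J$. Lower their prices by a small $\delta>0$, and raise the utilities of their owners by $\delta$. The result is an optimal dual solution $(u',\pi')$ with $u'_i>u_i$ for some $i$. Restricting it to $M-i$ gives $W(M-i)\le W-u'_i<W-u_i$, a contradiction.

The upper bounds on $F$ follow from (3). For the lower bounds, remove $j$ and its owner, if any, from $\mu$. This gives the claim for $F(w)$, and also the claim for an unmatched $k$, who has $u_k=0$.

If $k$ is matched, remove him as well. As long as the vacated item has a positive price, move its supporter to it, stopping if that supporter was unmatched. Each newly vacated item is earlier in the list, so the process ends and never uses $k$ or the owner of $j$. All the edges involved are tight, and the process ends at an item of price zero or a bidder of utility zero. The total loss in weight is therefore exactly $u_k$. ∎

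### 4.2 The Auction for the Selected Item

Assume that play in each residual market $M^k$ has a VCG outcome. If $k$ wins $j$, the final welfare is

$$V_k=v_{kj}+W(M^k)=\max\{v_{kj}+F(k),\,F(\emptyset)\}\le W.$$

The VCG utilities in the residual markets give, for $r\ne k$,

$$U_k(k)=V_k-F(k),\qquad U_k(r)=V_r-\max\{v_{rj}+F(kr),\,F(k)\}.\tag{4}$$

Subtracting, we obtain

$$\theta_{kr}=V_k-V_r+\bigl(v_{rj}+F(kr)-F(k)\bigr)^+.\tag{5}$$

The maximum matching weight, as a function of the set of available bidders, is an assignment valuation and hence satisfies gross substitutes [LLN06]. By the characterization of gross substitutes in [RGP02], all distinct bidders $k,r,w$ satisfy

$$F(\emptyset)+F(kr)\le F(k)+F(r),\tag{6}$$

$$F(w)+F(kr)\le\max\{F(r)+F(kw),\ F(k)+F(rw)\}.\tag{7}$$

In the next two lemmas, $j$ is matched to $w$. Then $V_w=W$, and Lemma 4.2 gives

$$v_{ij}+F(iw)-F(w)=v_{ij}-u_i\le\pi_j\qquad\text{for all }i\ne w.\tag{8}$$

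**Lemma 4.3.** *If $V_k\le V_r$, then $\theta_{kr}\le\pi_j$. Consequently, $\tau_i\le\pi_j$ for every bidder $i$.*

*Proof.* If the last term of (5) is zero, then $\theta_{kr}\le0$. Otherwise $v_{rj}+F(kr)>F(k)$, and (6) implies $v_{rj}+F(r)>F(\emptyset)$. Thus $V_r=v_{rj}+F(r)$, and

$$\theta_{kr}=V_k+F(kr)-F(k)-F(r).$$

If $V_k=F(\emptyset)$, this is at most zero by (6). We may therefore assume that $V_k=v_{kj}+F(k)$, which gives two expressions:

$$\theta_{kr}=v_{kj}+F(kr)-F(r)=(V_k-V_r)+v_{rj}+F(kr)-F(k).$$

If $r=w$, the first expression is at most $\pi_j$ by (8). If $k=w$, the second is. Otherwise, (7) shows that

$$F(kr)-F(r)\le F(kw)-F(w)\quad\text{or}\quad F(kr)-F(k)\le F(rw)-F(w).$$

Substituting into the corresponding expression and applying (8) proves the first claim.

Every infinite sequence of bidders contains a cycle, and every cycle has a step from some $k$ to some $r$ with $V_k\le V_r$. Hence $\tau_i\le\pi_j$ for all $i$. ∎

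**Lemma 4.4.** *For every $k\ne w$, we have $\theta_{wk}\ge\pi_j$. In a generic market the inequality is strict.*

*Proof.* By (5) and (8),

$$\theta_{wk}=W-V_k+(v_{kj}-u_k)^+.$$

Applying (3) with $S=\emptyset$ and $S=\{k\}$ gives $V_k\le W-\pi_j+(v_{kj}-u_k)^+$. This proves the weak inequality.

Equality requires (3) to be tight for one of these two sets. Apply complementary slackness to an optimal matching for $F(S)$ that uses only positive edges. Either $u_w=0$, or $w$ has a tight positive edge to an item $j'\ne j$. That is,

$$v_{wj}=\pi_j\qquad\text{or}\qquad v_{wj}-v_{wj'}=\pi_j-\pi_{j'}.$$

Following supporters back through the list expresses every price as an integer combination of positive values of supporters. Bidder $w$ is not a supporter, because his item is last. Either equation is therefore a nontrivial rational relation among the positive values, which a generic market does not have. ∎

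*Proof of Theorem 4.1.* We use induction on the number of items, the case of no items being trivial. For the first claim, choose a natural equilibrium with a VCG outcome in every residual market. For the second claim, every continuation has a VCG outcome by induction. In both cases (4) applies.

*Case 1: $j$ is unmatched.* Then $F(\emptyset)=W$, so $V_k=W$ for all $k$. By Lemma 4.2,

$$v_{rj}+F(kr)\le W(M-k)=F(k).$$

Hence (4) gives $U_k(r)=u_k$ for all $k$ and $r$. All thresholds are zero, and zero bids form an equilibrium. Whoever wins, the outcome is a VCG outcome.

*Case 2: $j$ is matched to $w$.* For $k\ne w$, Lemma 4.2 gives $v_{wj}+F(kw)=W-u_k\ge F(k)$. By (4),

$$U_k(w)=u_k\quad\text{for }k\ne w,\qquad U_w(w)=v_{wj}=u_w+\pi_j.$$

So the outcome is a VCG outcome whenever $w$ wins at price $\pi_j$. Moreover, if $\pi_j>0$, the supporter $r$ of $j$ satisfies

$$\theta_{rw}=U_r(r)-u_r\ge v_{rj}-u_r=\pi_j.\tag{9}$$

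For existence, give $w$ first priority. If $\pi_j=0$, let everyone bid zero. Otherwise let $w$ and $r$ bid $\pi_j$, and let the others bid zero. Since $V_k\le V_w$ for all $k$, Lemma 4.3 shows that nobody gains by outbidding $w$. By Lemma 4.4, $w$ does not gain by losing. When $\pi_j>0$, Lemma 4.4 and (9) also show that the sequence $w,r,w,r,\dots$ gives $\tau_w,\tau_r\ge\pi_j$. The equilibrium is therefore natural.

Now take any natural equilibrium of a generic market. Its price is at most $\pi_j$ by Lemma 4.3. If some $k\ne w$ won, then $\theta_{wk}>\pi_j$ would contradict (E1). So $w$ wins. The price is also at least $\pi_j$, trivially if $\pi_j=0$ and by (9) and (E1) otherwise. ∎

**Remark (Ties in the Values).** The second claim needs some assumption on the values. Take a guarded market with $K=3$, three items, and three core bidders. With indices modulo 3, bidder $i$ has net value 2 for items $i$ and $i+1$, and net value 1 for item $i-1$. By symmetry, assume that item 1 is sold first, and let all continuations have VCG outcomes.

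If bidder 2 wins item 1, the other two core bidders each obtain surplus 2 and have no reason to outbid him. If a guard wins it, bidder 2 obtains zero. So there is a natural equilibrium in which bidder 2 wins at price $K$ against a guard, and it is inefficient.

## 5 Conclusion

We showed that augmenting path orderings do not always lead single-valued bidders to the VCG outcome, which disproves the conjecture of [FLS13] about this class. For general unit-demand bidders, every fixed order can lose nearly a quarter of the VCG revenue. A seller who recomputes the order after each sale can obtain the VCG outcome in every unit-demand market, and obtains it in every natural equilibrium when the values are generic.

Three questions about fixed orders remain open. The first is whether every single-valued market has some fixed order with a natural equilibrium that yields the VCG outcome. Theorem 3.2 excludes only the augmenting path orderings, and the market of Theorem 3.3 is not single-valued. The second is whether every unit-demand market has a fixed order with an efficient natural equilibrium, regardless of the payments. The third is whether the best fixed order always earns a constant fraction of the VCG revenue.

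## A Omitted Details from Section 2

*Proof of Lemma 2.2.* Fix a bid $b>\tau_i$, and choose $\tau_i<t_0<t_1<\dots<t_n<b$. Draw an arc from $k$ to $r$ whenever $\theta_{kr}\ge t_0$. No cycle is reachable from $i$. We can therefore list $i$ and the bidders reachable from him as $k_1,k_2,\dots$, so that every arc leaving one of them points to an earlier one.

For $s=1,2,\dots$, we delete all bids of $k_s$ above $t_s$. To see that each such bid $b'$ is weakly dominated by $t_s$, fix any remaining bids of the others.

- If $b'$ loses, then so does $t_s$, and the winner is the same.
- If $t_s$ wins, then $b'$ wins at a higher price. This case occurs when all the others bid zero.
- If $b'$ wins and $t_s$ loses to $r$, then $r$ bids at least $t_s$. So $r$ is not an earlier bidder in the list, and $\theta_{k_sr}<t_0<b'$. Losing to $r$ is then better than winning at $b'$.

This sequence of deletions removes the bid $b$ of bidder $i$.

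For existence, we use backward induction, so it suffices to treat one round. Let $\tau=\max_i\tau_i$ and $Z=\{i:\tau_i=\tau\}$. The arcs from $k$ to $r$ with $\theta_{kr}>\tau$ form an acyclic graph, and any such arc that ends in $Z$ also starts in $Z$. Hence some $w\in Z$ satisfies $\theta_{kw}\le\tau$ for all $k\ne w$. Give $w$ first priority.

If $\tau=0$, let everyone bid zero. If $\tau>0$, the sequence defining $\tau_w$ provides a bidder $r\in Z$ with $\theta_{wr}\ge\tau$. Let $w$ and $r$ bid $\tau$, and let the others bid zero. In both cases no bidder gains by deviating, and no bid exceeds its threshold. ∎
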